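\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{conj}{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\gf}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Inf}{\operatorname{Inf}}

\begin{document}

\title{Erasure Thresholds of Cyclic Codes with Arbitrary Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear codes with a doubly transitive permutation group achieve capacity on the erasure channel. Kudekar, Kumar, Mondelli, Pfister, \c{S}a\c{s}o\u{g}lu and Urbanke conjectured that a transitive group is enough, provided that the minimum distance and the dual distance both tend to infinity. In this paper, the conjecture is disproved at every rate, and the correct condition is found for all simple-root cyclic codes. Up to an arbitrarily small error, the information that such a code carries over the erasure channel is shown to depend only on the proportions of its zeros in the residue classes of a bounded modulus, through an explicit formula. This determines the bit-MAP threshold of every sequence of such codes.
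\end{abstract}

\begin{IEEEkeywords}
Capacity-achieving codes, cyclic codes, erasure channel, EXIT function, Vandermonde matrix.
\end{IEEEkeywords}

\section{Introduction}\label{sec-intro}

Fix a prime power $q$, and index the coordinates of $\gf_q^n$ by $\Z_n=\Z/n\Z$. A linear code $\C\subseteq\gf_q^n$ has \textit{rate} $R=(\dim\C)/n$. It is \textit{transitive} if its permutation group acts transitively on the coordinates. It is \textit{cyclic} if this group contains the shift $\tau:i\mapsto i+1$, and a cyclic code is \textit{simple-root} if $\gcd(n,q)=1$.

For $0\leqslant t\leqslant1$, let $X_t$ be the random subset of $\Z_n$ that contains each coordinate independently with probability $t$. On the erasure channel with erasure probability $p=1-t$, the receiver sees a codeword on $X_t$ only. Define
$$\rho_\C(t)=\frac1n\,\E\,\dim\left(\C|_{X_t}\right),$$
where $\C|_X$ is the projection of $\C$ onto $X$. For a transitive code, let $P_\C(p)$ be the probability that a given coordinate is erased and is not determined by the received ones. This is the failure probability of symbol-wise maximum a posteriori (bit-MAP) decoding. The function $\rho_\C$ is of interest for two reasons:
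\begin{itemize}
\item It is the mutual information per symbol, in $q$-ary units, between a uniform codeword and the channel output.
\item Its derivative is the extrinsic information transfer (EXIT) function, from which $P_\C$ is read off \cite{AKB}.
\end{itemize}
The \textit{threshold} of a sequence of transitive codes $\C_1,\C_2,\ldots$ is the largest $p_0\in[0,1]$ such that $P_{\C_i}(p)\to0$ for all $p<p_0$. If the rates tend to $R\in(0,1)$, the threshold is at most $1-R$. The sequence \textit{achieves capacity} if equality holds.

Capacity is known to be achieved by doubly transitive codes, and in particular by Reed--Muller and extended primitive narrow-sense BCH codes (\cite{KKMPSU}). It is also achieved by Berman codes (\cite{NK}) and by all cyclic codes of certain lengths (\cite{KCP}). For Reed--Muller codes, the result extends to binary symmetric memoryless channels (\cite{AS,RP}). On the other hand, a sequence of transitive codes cannot achieve capacity if its minimum distance or its dual distance stays bounded. The discussion section of \cite{KKMPSU} proposes that there is no other obstruction.

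\begin{conj}[\cite{KKMPSU}]
A sequence of transitive binary linear codes with rates tending to $R\in(0,1)$ achieves capacity on the erasure channel under bit-MAP decoding if its minimum distances and its dual distances both tend to infinity.
\end{conj}

Our aims are to disprove this conjecture (Theorem \ref{thm-counter}) and to determine the threshold of every sequence of simple-root cyclic codes (Theorems \ref{thm-main} and \ref{thm-threshold}). The closest earlier result is the sufficient condition of Kumar, Calderbank and Pfister \cite{KCP}, which excludes lengths with a small prime factor. Section \ref{sec-codes} describes the codes and the quantities attached to their zeros. Section \ref{sec-tools} collects facts on subspaces, influences and juntas. Section \ref{sec-main} proves the results, and Section \ref{sec-conclusion} summarizes them.

\section{The cyclic codes and their residue classes}\label{sec-codes}

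A subset of $\Z_n$ is called \textit{closed} if it is invariant under multiplication by $q$. The following notation is kept to the end.

\vspace{.1cm}
\noindent
{\bf The Standing Assumptions:}
\begin{itemize}
\item[i)] \emph{$\gcd(n,q)=1$, $m$ is the order of $q$ modulo $n$, $r=q^m$, and $\gamma\in\gf_r$ is a primitive $n$-th root of unity;}
\item[ii)] \emph{$S$ is a closed subset of $\Z_n$;}
\item[iii)] \emph{$e$ is a positive divisor of $n$, and $\beta=\gamma^{n/e}$.}\hfill$\blacksquare$
\end{itemize}

We study the codes
\begin{equation}\label{def}
\C=\C(S)=\left\{c\in\gf_q^n:\ c_i=\sum_{a\in S}x_a\gamma^{ai}\ \text{ for all $i$, for some } x_a\in\gf_r\right\}.
\end{equation}
The following facts are standard \cite[Chapter 4]{HP}. The code $\C(S)$ is cyclic of dimension $|S|$, the zeros of its parity-check polynomial are the $\gamma^{-a}$ with $a\in S$, and every cyclic code of length $n$ has this form. We have $\C(S)\cap\C(S')=\C(S\cap S')$ and $\C(S)^\perp=\C(\{a:-a\notin S\})$. Every cyclic code of length $n$ is invariant under the multiplier $i\mapsto qi$. Finally, if $S$ misses $\delta-1$ consecutive residues, then $\C(S)$ has minimum distance at least $\delta$ (the BCH bound).

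For a closed set $Y\subseteq\Z_e$, let $\B_Y\subseteq\gf_q^e$ be the code of length $e$ defined by (\ref{def}) with $\beta$ and $Y$ in place of $\gamma$ and $S$. Put
$$\rho_{e,Y}(t)=\rho_{\B_Y}(t),\qquad \sigma_e(Y)=\frac1n\,\#\{a\in S:\ a\bmod e\in Y\}.$$
Thus $e\rho_{e,Y}(t)$ is the expected rank of the matrix $(\beta^{bh})_{h\in\Z_e,\,b\in Y}$ after each row is kept with probability $t$. It is a polynomial in $t$. It does not depend on the choice of $\beta$, since another choice only permutes the rows. With $R=|S|/n$, define
\begin{equation}\label{Lambda}
\Lambda_e(t)=\min_{Y\subseteq\Z_e\ \text{closed}}\ \bigl\{R-\sigma_e(Y)+\rho_{e,Y}(t)\bigr\}.
\end{equation}
The sets $Y=\emptyset$ and $Y=\Z_e$ contribute $R$ and $t$, so $\Lambda_1(t)=\min\{R,t\}$.

The matrix $(\beta^{bh})$ is the one used by Yang, Xiong and Ding \cite{YXD}. They choose the zeros from one arithmetic progression, and a Vandermonde change of variables then reduces the weight distribution to a question about the rows of a submatrix with $e$ rows. We apply this change of variables to an arbitrary set $S$, after sorting its elements into residue classes. The underlying concatenated structure of cyclic codes goes back to \cite{BJ,Jensen}. What has to be shown here is that, on the erasure channel, the sizes of the classes are all that matters.

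\section{Subspaces, influences and juntas}\label{sec-tools}

For $X\subseteq\Z_n$, let $\gf_q^X$ be the space of vectors supported in $X$. For subspaces $M,N\subseteq\gf_q^n$, write
$$\rk(M\mid N)=\dim(M+N)-\dim N=\dim M-\dim(M\cap N).$$
This is nondecreasing in $M$ and nonincreasing in $N$, and it obeys the chain rule
$$\rk(M+M'\mid N)=\rk(M\mid N)+\rk(M'\mid M+N).$$
In particular, it is subadditive in $M$, and $\rk(M\mid N)\leqslant\rk(M\mid M')+\rk(M'\mid N)$. Note also that
$$\dim(\C|_X)=\rk(\gf_q^X\mid\C^\perp).$$

The first lemma is a form of the area theorem \cite{AKB,KKMPSU}.

\begin{lemma}\label{lem-area}
Let $\C$ be a transitive code of rate $R$. Then $\rho_\C$ is nondecreasing, concave and $1$-Lipschitz, with $\rho_\C(0)=0$ and $\rho_\C(1)=R$. For $0\leqslant p<p_0\leqslant1$,
\begin{equation}\label{area}
R-\rho_\C(1-p)\ \leqslant\ P_\C(p)\ \leqslant\ \frac{R-\rho_\C(1-p_0)}{p_0-p}.
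\end{equation}
Hence, for $p_0>0$, a sequence of transitive codes $\C_i$ of rates $R_i$ has threshold at least $p_0$ if and only if $R_i-\rho_{\C_i}(1-p_0)\to0$.
\end{lemma}

\begin{proof}
Let $h(t)$ be the probability that coordinate $0$ is not determined by the coordinates in $X_t\setminus\{0\}$. Then $h$ is nonincreasing with values in $[0,1]$, and $P_\C(p)=p\,h(1-p)$. Adding a coordinate to $X$ raises $\dim(\C|_X)$ by one exactly when that coordinate is not yet determined. Differentiating and using transitivity, we get $\rho_\C'=h$, which gives the first assertions. Now (\ref{area}) follows from
$$\int_{1-p}^1h\leqslant p\,h(1-p)\qquad\text{and}\qquad (p_0-p)\,h(1-p)\leqslant\int_{1-p_0}^{1}h.$$
For the last statement, the right inequality in (\ref{area}) gives sufficiency. The left inequality and the Lipschitz bound give necessity, on letting $p$ tend to $p_0$.
\end{proof}

A real function $f$ on the subspaces of a finite vector space is \textit{submodular} if
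$$f(M+M')+f(M\cap M')\leqslant f(M)+f(M').$$
For fixed $N$, the function $M\mapsto\dim(M+N)$ is submodular, and so are $M\mapsto\pm\dim M$. The next argument is familiar from submodular optimization \cite{Fujishige}.

\begin{lemma}\label{lem-inv}
If a submodular function $f$ is invariant under a group of linear maps, then $f$ attains its minimum at a subspace invariant under this group.
\end{lemma}

\begin{proof}
By submodularity, the sum of two minimizers is a minimizer. So the sum of all minimizers is a minimizer, and it is invariant.
\end{proof}

An \textit{event} is a family $\Omega$ of subsets of $\Z_n$. It is \textit{increasing} if it is closed under taking supersets, and it \textit{depends only on} $T$ if membership of $X$ is determined by $X\cap T$. The \textit{total influence} $\Inf_s(\Omega)$ is the expected number of $x\in\Z_n$ for which exactly one of $X_s\cup\{x\}$ and $X_s\setminus\{x\}$ lies in $\Omega$. We quote the Margulis--Russo formula \cite[Section 8.4]{ODonnell} and Friedgut's junta theorem \cite{Friedgut}, \cite[Section 10.3]{ODonnell}.

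\begin{lemma}\label{lem-russo}
If $\Omega$ is increasing, then $\frac{d}{ds}\Pr[X_s\in\Omega]=\Inf_s(\Omega)$. In particular, $\int_0^1\Inf_s(\Omega)\,ds\leqslant1$.
\end{lemma}

\begin{lemma}\label{lem-junta}
For all $\eta,\kappa,\xi>0$ there is a positive integer $k=k(\eta,\kappa,\xi)$, independent of $n$, with the following property. If $\eta\leqslant s\leqslant1-\eta$ and $\Inf_s(\Omega)\leqslant\kappa$, then there is an event $\Omega'$, depending only on a set of at most $k$ coordinates, such that $\Pr[X_s\in\Omega\triangle\Omega']\leqslant\xi$.
\end{lemma}

Symmetry tells us where these $k$ coordinates can lie. The use of large orbits to control influences comes from \cite{FK,KCP}.

\begin{lemma}\label{lem-resample}
Let $s,\Omega,\xi,k$ be as in Lemma \ref{lem-junta}. Suppose that $\Omega$ is invariant under a permutation group $\Gamma$ of $\Z_n$, and that every point outside a set $K$ has a $\Gamma$-orbit of more than $k^2$ points. Let $X,\widetilde X$ be independent copies of $X_s$, and put $X'=(X\cap K)\cup(\widetilde X\setminus K)$. Then exactly one of $X,X'$ lies in $\Omega$ with probability at most $4\xi$.
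\end{lemma}

\begin{proof}
Let $\Omega'$ depend only on $T$, where $|T|\leqslant k$. For $x\in T$ and $y\in T\setminus K$, a uniformly random $\pi\in\Gamma$ maps $x$ to $y$ with probability less than $1/k^2$. So some $\pi\in\Gamma$ satisfies $\pi T\cap(T\setminus K)=\emptyset$. The event $\pi\Omega'$ depends only on $\pi T$, and it also approximates $\Omega=\pi\Omega$ with error at most $\xi$.

Let $X''$ agree with $X'$ on $T\setminus K$ and with $X$ elsewhere. Then $X''$ agrees with $X'$ on $T$ and with $X$ on $\pi T$. Each of $X,X',X''$ is distributed as $X_s$. Outside four exceptional events, each of probability at most $\xi$, we therefore have
$$1_\Omega(X')=1_{\Omega'}(X')=1_{\Omega'}(X'')=1_\Omega(X'')=1_{\pi\Omega'}(X'')=1_{\pi\Omega'}(X)=1_\Omega(X).\qedhere$$
\end{proof}

\section{The erasure thresholds of these codes}\label{sec-main}

Let $K$ be the subgroup of order $e$ in $\Z_n$. We call its cosets \textit{blocks}, and identify $\gf_q^K$ with $\gf_q^e$ through $h\mapsto hn/e$. Every $c\in\gf_q^n$ has a unique expansion $c_i=\sum_{a\in\Z_n}x_a\gamma^{ai}$ with $x_a\in\gf_r$. For $0\leqslant i<n/e$, put
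$$y_b(i)=\sum_{a\equiv b\ (\mathrm{mod}\ e)}x_a\gamma^{ai}\qquad(b\in\Z_e).$$
On the block $i+K$, the vector $c$ is given by
$$\begin{pmatrix}c_i\\c_{i+n/e}\\\vdots\\c_{i+(e-1)n/e}\end{pmatrix}
=\begin{pmatrix}1&1&\cdots&1\\1&\beta&\cdots&\beta^{e-1}\\\vdots&\vdots&&\vdots\\1&\beta^{e-1}&\cdots&\beta^{(e-1)^2}\end{pmatrix}
\begin{pmatrix}y_0(i)\\y_1(i)\\\vdots\\y_{e-1}(i)\end{pmatrix}.$$
This Vandermonde matrix is invertible, so the block lies in $\B_Y$ exactly when $y_b(i)=0$ for all $b\notin Y$. For fixed $b$, the map from $(x_a)_{a\equiv b}$ to $(y_b(i))_{0\leqslant i<n/e}$ is also given by an invertible Vandermonde matrix. This proves the following.

\vspace{2mm}
\noindent
\textbf{Observation A}: \textit{Let $Y\subseteq\Z_e$ be closed. All blocks of $c$ lie in $\B_Y$ if and only if $c\in\C(\{a:\ a\bmod e\in Y\})$.}\hfill$\blacksquare$
\vspace{2mm}

For any subspace $D\subseteq\gf_q^K$, cyclic or not, let $D^*=\bigoplus_{i=0}^{n/e-1}\tau^iD$ be the space with one copy of $D$ on each block. Define
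\begin{equation}\label{G}
G_e(D,t)=\frac1n\rk(D^*\mid\C^\perp)+\frac1e\,\E\,\rk(\gf_q^{X_t\cap K}\mid D).
\end{equation}

\begin{lemma}\label{lem-upper}
Under the Standing Assumptions, the following hold for $0\leqslant t\leqslant1$.
\begin{itemize}
\item[(a)] $\Lambda_e(t)=\min_DG_e(D,t)$, the minimum being over all subspaces $D\subseteq\gf_q^K$.
\item[(b)] $\rho_\C(t)\leqslant\Lambda_e(t)$.
\item[(c)] $\Lambda_e$ is $1$-Lipschitz, and $\Lambda_{e'}(t)\leqslant\Lambda_e(t)$ whenever $e\mid e'\mid n$.\end{itemize}
\end{lemma}

\begin{proof}
The map $D\mapsto D^*$ preserves sums and intersections, so $G_e(\cdot,t)$ is submodular. It is invariant under translation by elements of $K$. By Lemma \ref{lem-inv}, it is minimized by a cyclic code on $K$, that is, by $D=\B_Y^\perp$ for some closed $Y$. For every $D$ of this form, the second term of (\ref{G}) is $\rho_{e,Y}(t)$. By Observation A,
$$\rk(D^*\mid\C^\perp)=\dim\C-\dim\bigl(\C\cap(D^*)^\perp\bigr)=|S|-n\sigma_e(Y).$$
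This gives (a).

For any $D$ and $X$ we have $\rk(\gf_q^X\mid\C^\perp)\leqslant\rk(D^*\mid\C^\perp)+\rk(\gf_q^X\mid D^*)$, and the last term is a sum over the $n/e$ blocks. Taking expectations gives $\rho_\C(t)\leqslant G_e(D,t)$, and (b) follows.

The Lipschitz bound in (c) follows from Lemma \ref{lem-area}. Let $Y'\subseteq\Z_{e'}$ be the preimage of $Y$. Then $\sigma_{e'}(Y')=\sigma_e(Y)$. By Observation A in length $e'$, the code $\B_{Y'}$ is a direct sum of $e'/e$ copies of $\B_Y$, so $\rho_{e',Y'}=\rho_{e,Y}$. Hence every term in the minimum for $\Lambda_e$ also occurs in that for $\Lambda_{e'}$.
\end{proof}

We show next that the upper bound (b) is nearly attained with a bounded $e$. The consequences are drawn in the two subsections that follow it.

\subsection{The case of an arbitrary code}

\begin{thm}\label{thm-main}
For every $q$ and every $0<\varepsilon<1$ there is a positive integer $L$ with the following property. If $\C$ is any cyclic code over $\gf_q$ of length $n$ coprime to $q$, and $e=\gcd(n,L)$, then
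$$\Lambda_e(t)-\varepsilon\ \leqslant\ \rho_\C(t)\ \leqslant\ \Lambda_e(t)\qquad(0\leqslant t\leqslant1).$$
\end{thm}

\begin{proof}
Only the lower bound remains to be proved. We look for a subspace $D$ that makes (\ref{G}) small. It will be the space of linear forms on one block that are determined by the symbols received outside that block.

Put $\eta=\varepsilon/8$ and $J=\lceil2/\eta^2\rceil$. Let $L_1=1$, and for $1\leqslant j\leqslant J$ define
$$\kappa_j=\frac{Jq^{L_j}}{\eta},\qquad \xi_j=\frac1{4Jq^{L_j}},\qquad k_j=k(\eta,\kappa_j,\xi_j),\qquad L_{j+1}=\bigl(q^{k_j^2L_j}\bigr)!\,,$$
with $k(\cdot)$ from Lemma \ref{lem-junta}. Then $L_j\mid L_{j+1}$, and $L=L_{J+1}$ depends only on $q$ and $\varepsilon$. Let
$$H_j=\{x\in\Z_n:\ L_jx=0\}.$$
These subgroups form an increasing chain, and $|H_j|=\gcd(n,L_j)$ divides $e$.

Both $\rho_\C$ and $\Lambda_e$ are $1$-Lipschitz, and each point of $[0,1]$ is within $2\eta$ of $[2\eta,1-\eta]$. So it is enough to prove
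\begin{equation}\label{goal}
\Lambda_e(t)\leqslant\rho_\C(t)+3\eta\qquad\text{for } 2\eta\leqslant t\leqslant1-\eta.
\end{equation}
Fix such a $t$.

\vspace{1mm}
\noindent\emph{Step 1: Passing to a cyclic subcode.}
The function
$$f(W)=\E\,\dim(W+\C^\perp+\gf_q^{X_t})-\eta\dim W$$
on the subspaces of $\gf_q^n$ is submodular and invariant under the shift. By Lemma \ref{lem-inv}, it has a minimizer $W$ that is a cyclic code. We have $W\supseteq\C^\perp$, since otherwise $f(W+\C^\perp)<f(W)$. Let $\C'=W^\perp\subseteq\C$, and write
$$V(X)=W+\gf_q^X.$$
This is the space of linear forms whose values on $\C'$ are determined by the coordinates in $X$.

From $f(W)\leqslant f(\C^\perp)$ we get $\E\dim V(X_t)\leqslant\E\dim(\C^\perp+\gf_q^{X_t})+\eta n$, that is,
\begin{equation}\label{subcode}
\frac1n\rk(W\mid\C^\perp)+\rho_{\C'}(t)\leqslant\rho_\C(t)+\eta.
\end{equation}
From $f(W)\leqslant f(W+M)$ we get, for every subspace $M\subseteq\gf_q^n$,
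\begin{equation}\label{stable}
\eta\,\rk(M\mid W)\leqslant\E\,\rk\bigl(M\mid V(X_s)\bigr)
\end{equation}
for $s=t$. The right side does not decrease when $s$ decreases, so (\ref{stable}) holds for all $s\leqslant t$.

\vspace{1mm}
\noindent\emph{Step 2: Choosing a density and two subgroups.}
For $\ell\in\gf_q^n$, let $\Omega_\ell$ be the increasing event $\{X:\ell\in V(X)\}$. The space $\gf_q^{H_j}$ has at most $q^{L_j}$ elements. By Lemma \ref{lem-russo}, the nonnegative function
$$s\longmapsto\sum_{j=1}^Jq^{-L_j}\sum_{\ell\in\gf_q^{H_j}}\Inf_s(\Omega_\ell)$$
has integral at most $J$ over $[0,1]$. So it is at most $J/\eta$ at some $s\in[t-\eta,t]$. For this $s$ we have $\eta\leqslant s\leqslant1-\eta$ and
\begin{equation}\label{influence}
\Inf_s(\Omega_\ell)\leqslant\kappa_j\qquad(1\leqslant j\leqslant J,\ \ell\in\gf_q^{H_j}).
\end{equation}
From now on, $X$ denotes $X_s$. The numbers
$$u_j=\frac1{|H_j|}\,\E\,\dim\bigl(V(X)\cap\gf_q^{H_j}\bigr)\qquad(1\leqslant j\leqslant J+1)$$
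lie in $[0,1]$. Hence $u_{j+1}-u_j\leqslant1/J$ for some $j\leqslant J$. Fix this $j$, and put $H=H_j$ and $K=H_{j+1}$. In the rest of the proof, blocks and the notation $D^*$ refer to this subgroup $K$.

Let $U(X)$ be the direct sum of the spaces $V(X)\cap\gf_q^{x+H}$ over the cosets $x+H$ contained in $K$. It is a subspace of $V(X)\cap\gf_q^K$. Since $W$ is cyclic, all the summands have the same expected dimension. Therefore
\begin{equation}\label{diagonal}
\E\,\rk\bigl(V(X)\cap\gf_q^K\mid U(X)\bigr)=|K|(u_{j+1}-u_j)\leqslant|K|/J.
\end{equation}

\vspace{1mm}
\noindent\emph{Step 3: Resampling outside $K$.}
Let $\Gamma$ be generated by the multiplier $x\mapsto q^{\varphi(|H|)}x$, where $\varphi$ is Euler's function. This group preserves $W$ and fixes $H$ pointwise. So it preserves $\Omega_\ell$ for every $\ell\in\gf_q^H$.

Let $x\notin K$. The additive order $\nu$ of $x$ does not divide $L_{j+1}$, so $\nu>q^{k_j^2L_j}$. If the orbit of $x$ has $w$ points, then $\nu$ divides $q^{w\varphi(|H|)}-1$. As $\varphi(|H|)\leqslant L_j$, this forces $w>k_j^2$.

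Let $X'$ be obtained from $X$ by resampling outside $K$, as in Lemma \ref{lem-resample}. By (\ref{influence}), that lemma applies to $\Omega_\ell$ for each $\ell\in\gf_q^H$. Summing over $\ell$, we find
$$\Pr\bigl[V(X)\cap\gf_q^H\neq V(X')\cap\gf_q^H\bigr]\leqslant4\xi_jq^{L_j}=1/J.$$
The joint distribution of $(X,X')$ is invariant under translation by elements of $K$, so the same bound holds for every coset of $H$ in $K$. Hence
\begin{equation}\label{resample}
\E\,\rk\bigl(U(X)\mid U(X')\bigr)\leqslant|K|/J.
\end{equation}

\vspace{1mm}
\noindent\emph{Step 4: Bounding the two terms of} (\ref{G}).
Define the random subspace
$$D=V(X\setminus K)\cap\gf_q^K.$$
It is a function of $X\setminus K$, so it is independent of $X'$. We have $D\subseteq V(X)\cap\gf_q^K$ and $U(X')\subseteq V(X')$. Thus (\ref{diagonal}) and (\ref{resample}) give
$$\E\,\rk\bigl(D\mid V(X')\bigr)\leqslant\E\,\rk\bigl(V(X)\cap\gf_q^K\mid U(X)\bigr)+\E\,\rk\bigl(U(X)\mid U(X')\bigr)\leqslant2|K|/J.$$
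Condition on $D$. Then $X'$ is still distributed as $X_s$, so we may apply (\ref{stable}) with $M=D^*$. By subadditivity and shift invariance,
$$\eta\,\rk(D^*\mid W)\leqslant\E_{X'}\rk\bigl(D^*\mid V(X')\bigr)\leqslant\frac n{|K|}\,\E_{X'}\rk\bigl(D\mid V(X')\bigr).$$
Averaging over $D$, we get $\E\,\rk(D^*\mid W)\leqslant2n/(J\eta)\leqslant\eta n$. It follows that
\begin{equation}\label{first}
\frac1n\,\E\,\rk(D^*\mid\C^\perp)\leqslant\frac1n\rk(W\mid\C^\perp)+\eta.
\end{equation}

For the second term, expand $\rk(\gf_q^X\mid W)$ by the chain rule, one block at a time. Each summand can only decrease if we condition on all the other blocks instead of the earlier ones. By shift invariance,
$$n\rho_{\C'}(s)=\E\,\rk(\gf_q^X\mid W)\geqslant\frac n{|K|}\,\E\,\rk\bigl(\gf_q^{X\cap K}\mid V(X\setminus K)\bigr).$$
The space $\gf_q^{X\cap K}$ has the same intersection with $V(X\setminus K)$ as with $D$. Therefore
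\begin{equation}\label{second}
\frac1{|K|}\,\E\,\rk(\gf_q^{X\cap K}\mid D)\leqslant\rho_{\C'}(s)\leqslant\rho_{\C'}(t).
\end{equation}

Since $D$ is independent of $X\cap K$, the left sides of (\ref{first}) and (\ref{second}) add up to the mean of $G_{|K|}(D,s)$ over $D$. By (\ref{subcode}), this mean is at most $\rho_\C(t)+2\eta$. Lemma \ref{lem-upper}(a) now gives $\Lambda_{|K|}(s)\leqslant\rho_\C(t)+2\eta$. By Lemma \ref{lem-upper}(c),
$$\Lambda_e(t)\leqslant\Lambda_{|K|}(t)\leqslant\Lambda_{|K|}(s)+\eta\leqslant\rho_\C(t)+3\eta.$$
This is (\ref{goal}), and Theorem \ref{thm-main} is proved.
\end{proof}

\subsection{The case of a sequence of codes}

Let $\C_i=\C(S_i)$ be cyclic codes over $\gf_q$ of lengths $n_i$ coprime to $q$ and rates $R_i$. We write $\sigma_{i,e}$ and $\Lambda_{i,e}$ for the quantities of Section \ref{sec-codes} attached to $\C_i$.

\begin{thm}\label{thm-threshold}
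Let $0<p_0\leqslant1$. The sequence $(\C_i)$ has threshold at least $p_0$ if and only if
\begin{equation}\label{criterion}
\limsup_{i\to\infty,\ e\mid n_i}\sigma_{i,e}(Y)\ \leqslant\ \rho_{e,Y}(1-p_0)
\end{equation}
for every $e$ that divides infinitely many $n_i$ and every closed $Y\subseteq\Z_e$. In particular, if $R_i\to R\in(0,1)$, then the sequence achieves capacity if and only if (\ref{criterion}) holds with $\rho_{e,Y}(R)$ on the right.
\end{thm}

\begin{proof}
Put $t=1-p_0$. By Lemma \ref{lem-area}, we must decide when $R_i-\rho_{\C_i}(t)\to0$. If $e\mid n_i$, Lemma \ref{lem-upper}(b) gives
\begin{equation}\label{deficit}
R_i-\rho_{\C_i}(t)\geqslant\sigma_{i,e}(Y)-\rho_{e,Y}(t),
\end{equation}
so (\ref{criterion}) is necessary. Conversely, assume (\ref{criterion}), fix $\varepsilon$, and take $L$ from Theorem \ref{thm-main}. The numbers $e_i=\gcd(n_i,L)$ take finitely many values, so only finitely many pairs $(e,Y)$ are involved. Hence $\Lambda_{i,e_i}(t)\geqslant R_i-\varepsilon$ for large $i$, and then $0\leqslant R_i-\rho_{\C_i}(t)\leqslant2\varepsilon$.
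\end{proof}

\subsubsection{The subcase of evenly distributed zeros}

The code $\B_Y$ has rate $|Y|/e$, so concavity gives $\rho_{e,Y}(R)\geqslant R|Y|/e$. This leads to the next result.

\begin{cor}\label{cor-even}
Suppose that $R_i\to R\in(0,1)$. Suppose also that, for each fixed $e$, the sets $S_i$ with $e\mid n_i$ become equidistributed among the residue classes modulo $e$. Then $(\C_i)$ achieves capacity.
\end{cor}

The second hypothesis is automatic when the least prime factor of $n_i$ tends to infinity. This covers the lengths treated in \cite{KCP}, namely the divisors of $q^m-1$ that are coprime to $q-1$, where all prime factors of $m$ tend to infinity. For random codes, no condition on the prime factors is needed.

\begin{cor}\label{cor-random}
Fix $R\in(0,1)$, and let $n\to\infty$ through lengths coprime to $q$ with $m/n\to0$. Let $S$ contain each $q$-cyclotomic coset independently with probability $R$. Then the rate of $\C(S)$ tends to $R$ in probability, and $P_{\C(S)}(p)\to0$ in probability for every $p<1-R$.
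\end{cor}

\begin{proof}
A cyclotomic coset has at most $m$ elements. So $\sigma_e(Y)$ has mean $R|Y|/e$ and variance at most $m/n$. The case $e=1$ gives the statement on the rate. For each fixed $L$ and $e=\gcd(n,L)$, it follows that $\Lambda_e(R)\to R$ in probability. Now apply Theorem \ref{thm-main} and (\ref{area}).
\end{proof}

\subsubsection{The subcase of one small prime factor}

Let $e$ be a prime, and let $q$ be a primitive root modulo $e$. Then $\Z_e$ has four closed subsets. The corresponding codes $\B_Y$ are the zero code, the repetition code, the single parity-check code and the whole space.

\begin{cor}\label{cor-prime}
With $e$ and $q$ as above, let $n_i=en_i'$, where the least prime factor of $n_i'$ tends to infinity. Suppose that $R_i\to R\in(0,1)$, and that the proportion of the multiples of $e$ that lie in $S_i$ tends to $\theta$. Then $\rho_{\C_i}(t)$ tends to the smallest entry in the last column of Table \ref{tab-prime}. The sequence achieves capacity if and only if
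$$R^e\leqslant\theta\leqslant1-(1-R)^e.$$
\end{cor}

\begin{table}[ht]
\caption{The terms of $\Lambda_e(t)$ when $e$ is prime and $q$ is a primitive root modulo $e$.}\label{tab-prime}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$Y$ & $\lim\sigma_{i,e}(Y)$ & $\rho_{e,Y}(t)$ & Limit of the term in (\ref{Lambda})\\\hline\hline
$\emptyset$ & $0$ & $0$ & $R$\\\hline
$\{0\}$ & $\theta/e$ & $(1-(1-t)^e)/e$ & $R+(1-\theta-(1-t)^e)/e$\\\hline
$\Z_e\setminus\{0\}$ & $R-\theta/e$ & $t-t^e/e$ & $t+(\theta-t^e)/e$\\\hline
$\Z_e$ & $R$ & $t$ & $t$\\\hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}
On a set of $u$ coordinates, the repetition code has rank $\min\{u,1\}$ and the parity-check code has rank $\min\{u,e-1\}$. This gives the table. For fixed $L$ and large $i$, the number $\gcd(n_i,L)$ divides $e$. So Theorem \ref{thm-main} and Lemma \ref{lem-upper} show that $\rho_{\C_i}-\Lambda_{i,e}\to0$. Capacity is achieved exactly when all four entries are at least $R$ at $t=R$.
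\end{proof}

\begin{exam}
Let $(q,e,R)=(2,3,1/2)$ and $n_i=3(2^{v_i}-1)$, where $v_i$ runs through the odd primes. Capacity is achieved exactly when $1/8\leqslant\theta\leqslant7/8$. If $\theta=15/16$, the threshold is $16^{-1/3}\approx0.397$.
\end{exam}

\subsection{The case of large distance and large dual distance}

By Theorem \ref{thm-threshold}, changing $o(n)$ elements of $S$ does not affect the threshold. Such a change is nevertheless enough to make both distances large. We use the usual pair of opposite BCH sets, as in the construction of dual-containing and self-dual cyclic codes \cite{AKS,CD}.

\begin{thm}\label{thm-counter}
For every $q$ and every $R\in(0,1)$, there is a sequence of cyclic codes over $\gf_q$ of lengths $n\to\infty$ such that the rates tend to $R$, the minimum distance and the dual distance are both at least $\sqrt n/q$, and the threshold is $0$. In particular, the Conjecture is false at every rate.
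\end{thm}

\begin{proof}
Fix $e>1/R$ coprime to $q$. Let $m$ run through the large multiples of the order of $q$ modulo $e$, and put $n=q^m-1$ and $w=\lfloor(m-1)/2\rfloor$. Then $e\mid n$. Let $I$ be the union of the $q$-cyclotomic cosets of $1,2,\ldots,q^w-1$, so that $|I|\leqslant mq^w=o(n)$.

Multiplication by $q$ rotates the $m$ digits of a residue in base $q$. Hence each element of $I$ has at most $w$ nonzero digits. Negation replaces each digit $z$ by $q-1-z$, so each element of $-I$ has at least $m-w>w$ nonzero digits. Thus $I\cap(-I)=\emptyset$.

The closed set $(e\Z_n\cup I)\setminus(-I)$ has $n/e+o(n)$ elements, which is less than $Rn$ for large $m$. Add cyclotomic cosets outside $-I$, one at a time, until there are at least $Rn$ elements. Call the resulting set $S$, and let $\C=\C(S)$. Since $Rn\leqslant|S|<Rn+m$, the rate tends to $R$.

The set $S$ contains $I$ and misses $-I$. So both $S$ and $\{a:-a\notin S\}$ miss $-1,\ldots,-(q^w-1)$. By the BCH bound, $\C$ and $\C^\perp$ have minimum distance at least $q^w\geqslant\sqrt n/q$.

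Finally, $\sigma_e(\{0\})\geqslant1/e-|I|/n$ and $\rho_{e,\{0\}}(1-p)=(1-p^e)/e$. By (\ref{area}) and (\ref{deficit}),
$$P_\C(p)\geqslant\frac{p^e}e-\frac{|I|}n.$$
For each $p>0$, the right side tends to a positive limit.
\end{proof}

\begin{rem}
(1) Theorem \ref{thm-counter} uses only the upper bound of Lemma \ref{lem-upper}. Theorem \ref{thm-main} shows that, among simple-root cyclic codes, every failure to achieve capacity is detected by that bound for some fixed $e$.

(2) The proof of Theorem \ref{thm-main} gives a very large $L$. We have made no attempt to reduce it.
\end{rem}

\begin{exam}
Let $(q,m,e)=(2,20,3)$, so that $n=1048575$ and $w=9$, and take $S=(3\Z_n\cup I)\setminus(-I)$. The set $I$ consists of $256$ cosets of size $20$, and $85$ of them lie in $3\Z_n$. Then $\C(S)$ is a binary $[1048575,351245]$ cyclic code whose minimum distance and dual distance are at least $512$. At its rate $R\approx0.335$, the capacity limit is $p\approx0.665$. However,
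$$P_{\C(S)}(1/2)\geqslant\frac1{24}-\frac{1700}{1048575}>0.04.$$
\end{exam}

\section{Conclusions}\label{sec-conclusion}

We sorted the zeros of a cyclic code into residue classes and used a Vandermonde transform to pass to blocks of bounded length. For bit-MAP decoding on the erasure channel, this gave the following results:
\begin{itemize}
\item A formula for the mutual information of every simple-root cyclic code, valid up to any prescribed error.
\item The threshold of every sequence of such codes, and a necessary and sufficient condition for achieving capacity.
\item Cyclic codes of every rate, with distance and dual distance of order at least $\sqrt n$, whose threshold is zero. These disprove the conjecture of \cite{KKMPSU} on transitive codes.
\end{itemize}

Our method does not cover repeated-root cyclic codes, block error probabilities or other symmetric channels. It would be interesting to know whether the residue classes of the zeros also decide these cases.

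\end{document}
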